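\documentclass[reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Nset}{\mathbb N}
\newcommand{\Rset}{\mathbb R}
\newcommand{\Cset}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\E}{\mathrm E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ah}{\hat a}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\arcsinh}{arcsinh}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\begin{document}

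\title[Current fluctuations on networks]{Universal current fluctuations for exclusion and KMP processes on arbitrary networks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the symmetric exclusion process and the Kipnis--Marchioro--Presutti (KMP) process on a finite electrical network joining two reservoirs. We prove that the long-time cumulant generating function of the current, divided by the effective conductance, converges to the function predicted by the additivity principle whenever the energy-weighted mean potential drop across an edge tends to zero. For the exclusion process this condition is also necessary. This proves the formula of Derrida, Dou\c{c}ot and Roche and determines exactly when the universality predicted by Akkermans, Bodineau, Derrida and Shpielberg holds for exclusion. The proof for the KMP process rests on the generating function of the multivariate Meixner weights and on a duality between two sets of variables.
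\end{abstract}

\maketitle

\section{Introduction}\label{se1}

The symmetric exclusion process and the KMP process \cite{KMP} are standard models of diffusive transport, largely because explicit predictions can be made for them far from equilibrium. One of the best known concerns the number $Q_T$ of particles (or the energy) carried from a reservoir $A$ to a reservoir $B$ up to time $T$, whose fluctuations are described by
\begin{equation}\label{1.1}
\mu=\lim_{T\to\infty}\frac1T\log\EE\, e^{\la Q_T}.
\end{equation}
For the exclusion process on a chain of $N$ sites with reservoir densities $\rho_A,\rho_B$, Derrida, Dou\c{c}ot and Roche \cite{DDR} computed the first four cumulants and conjectured that $N\mu\to F(\om)$, where $1+\om=(1+\rho_A(e^{\la}-1))(1+\rho_B(e^{-\la}-1))$ and
\begin{equation}\label{1.2}
F(\om)=\begin{cases}\arcsinh^2\sqrt{\om},&\om\geq0,\\
-\arcsin^2\sqrt{-\om},&-1<\om<0.\end{cases}
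\end{equation}
Bodineau and Derrida \cite{BD} recovered this formula from their additivity principle. For the KMP process the same principle leads to $-F$, see \cite{ILW}. Akkermans, Bodineau, Derrida and Shpielberg \cite{ABDS} then predicted that these formulas hold for large domains of any shape and dimension, the geometry entering only through a constant factor. Their numerical results supported the prediction on squares but showed a discrepancy on cubes, which they attributed to the small contacts.

These derivations belong to macroscopic fluctuation theory, and they assume that the optimal fluctuation does not depend on time. Within that theory the assumption is justified for exclusion, but it fails for the KMP process on a ring \cite{BDGJL}. For the open KMP chain it is supported by simulations \cite{HG} and by a local stability analysis \cite{SA}. There is also the question of passing from the microscopic limit \eqref{1.1} to the macroscopic theory. This was done for weakly asymmetric exclusion on a torus in \cite{BGL}. For KMP-type models the exponential tails obstruct the usual proof of dynamical large deviations, see the discussion in \cite{CFFGR}, and pathological trajectories of finite cost exist in dimensions two and higher \cite{H}. To our knowledge, there has been no proof of the formula for the KMP process, even on a chain, and none for either process on general graphs.

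Here we prove both formulas on arbitrary finite weighted graphs. Let $c_e$ be the conductances and let $r_e$ be the drop across the edge $e$ of the harmonic function equal to $0$ at $A$ and $1$ at $B$. Our only hypothesis is
\begin{equation}\label{1.3}
\de=\frac{\sum_e c_e|r_e|^3}{\sum_e c_er_e^2}\longrightarrow0.
\end{equation}
No lattice structure, degree bound or hydrodynamic limit is required, and several species of particles are allowed. For exclusion we show that \eqref{1.3} is necessary, and that it is equivalent to the convergence of the Fano factor to $1/3$.

The method uses a form of the pairing in Iliev's construction \cite{I} of bispectral Meixner polynomials, which parallels that of Griffiths \cite{G} for Krawtchouk polynomials. In \cite{I} the pairing of two generating functions is the power $-\be$ of a bilinear form, operators are transferred to the generating variables, and a transposition exchanges two sets of variables. The KMP process corresponds to $\be>0$ and exclusion to $\be=-1$. For $\be>0$ the dynamics acts on this pairing in the same way through either of its arguments, and the upper bound on $\mu$ uses both actions at once. One of the two actions is a weighted version of the hidden temperature process of De Masi, Ferrari and Gabrielli \cite{DFG}, see also \cite{GRT}.

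Section~\ref{se2} contains the definitions, the main theorem and the only geometric estimate that we need. In Section~\ref{se3} we establish the duality, and in Section~\ref{se4} we apply it to the KMP process. Section~\ref{se5} deals with exclusion. In Section~\ref{se6} we check \eqref{1.3} in several examples and explain the difference between squares and cubes.

\section{Meixner weights on a network}\label{se2}

\subsection{Notation and the main theorem}\label{ss2.1}
A \emph{network} is a finite connected graph with vertex set $V\cup\{A,B\}$, with no edge joining the reservoirs $A$ and $B$, and with conductances $c_e>0$. We orient each edge $e=(x,y)$ arbitrarily and write $\nabla f=\nabla_ef=f_y-f_x$. Let $v$ be harmonic on $V$ with $v_A=0$ and $v_B=1$, and put
\begin{equation*}
r_e=\nabla_ev,\qquad \cC=\sum_ec_er_e^2,\qquad \de=\frac1{\cC}\sum_ec_e|r_e|^3 .
\end{equation*}
Thus $\cC$ is the effective conductance, $|r_e|\leq1$, $0<\de\leq1$, and for every function $f$
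\begin{equation}\label{2.1}
\sum_ec_er_e\nabla_ef=\cC\,(f_B-f_A).
\end{equation}

Fix $d\geq1$ and $\be\in\{-1\}\cup(0,\infty)$. We use multi-index notation, and for a $d$-dimensional vector $|\cdot|$ is the sum of the coordinates. A \emph{density} is a vector $\rho\in[0,\infty)^d$, with $|\rho|\leq1$ if $\be=-1$. With $\theta=\rho/\be$, the normalized Meixner weight of mean $\rho$ is
\begin{equation*}
\nu_\theta(n)=\frac{(\be)_{|n|}}{n!}\,\frac{\theta^n}{(1+|\theta|)^{\be+|n|}},\qquad n\in\Nset_0^d,
\end{equation*}
where only $|n|\leq 1$ is allowed if $\be=-1$. For $h\in(0,\infty)^d$ we have
\begin{equation}\label{2.2}
\sum_n\nu_\theta(n)h^n=\ell(h,\theta)^{-\be},\qquad \ell(h,\theta)=1-\sum_{i=1}^d\theta_i(h_i-1),
\end{equation}
provided that $\ell(h,\theta)>0$.

\begin{Remark}\label{re2.1}
In the notation of \cite{I}, take $\theta_i=c_i(1-\sum_ju_{i,j}z_j)/c_0$. The relation $U^tCU\tilde C=c_0I_{d+1}$ gives $1+|\theta|=(1-|z|)/c_0$, so that $\nu_\theta(n)=c_0^{\be}\,W(n)\,G(n,z;\mathfrak m,\be)$. Thus $\theta$ is an affine coordinate for the generating variable of the Meixner polynomials, and \eqref{2.2} is a form of the pairing of two generating functions used there.
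\end{Remark}

\begin{Definition}\label{de2.2}
Fix densities $\rho_A=\be\theta_A$ and $\rho_B=\be\theta_B$. Initially the occupations $\eta_x$, $x\in V$, are independent with law $\nu_{\theta_A}$. Each edge $e=(x,y)$ is updated at rate $2c_e$ in two steps.
\begin{itemize}
\item[(i)] If an endpoint is a reservoir $R$, it receives a new independent occupation with law $\nu_{\theta_R}$.
\item[(ii)] The pair $(\eta_x,\eta_y)$ is replaced by a pair $(n,n')$ with the same sum, chosen with probability proportional to $(\be)_{|n|}(\be)_{|n'|}/(n!\,n'!)$.
\end{itemize}
The current $Q_T\in\mathbb Z^d$ is the sum of the increments of $\eta_B$ in the steps (ii) up to time $T$.
\end{Definition}

For $\be=-1$ the contents of $x$ and $y$ are exchanged at rate $c_e$, and we obtain the symmetric exclusion process with $d$ species. For $\be=d=1$ the particles are redistributed uniformly, which is the discrete KMP process. The KMP process with continuous energies is treated in Corollary~\ref{co4.3}.

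For $\la\in\Rset^d$ we read $\la Q_T$ in \eqref{1.1} as a scalar product and $e^{\pm\la}$ coordinatewise. We call $\la$ \emph{admissible} if both factors in
\begin{equation}\label{2.3}
1+\om=\ell(e^{\la},\theta_A)\,\ell(e^{-\la},\theta_B)
\end{equation}
are positive. This says that the corresponding exponential moments of the reservoir laws are finite, and it always holds for $\be=-1$.

\begin{Theorem}\label{th2.3}
Fix $\be,\rho_A,\rho_B$ and an admissible $\la$. The limit \eqref{1.1} exists for every network. Along every sequence of networks with $\de\to0$ we have
\begin{equation*}
\frac{\mu}{\cC}\longrightarrow-\be F(\om).
\end{equation*}
\end{Theorem}

The case $\be>0$ follows from Proposition~\ref{pr3.2} and Theorem~\ref{th4.2}, and the case $\be=-1$ from Theorem~\ref{th5.1} and Corollary~\ref{co5.3}. Below, $K$ and $\gamma$ denote large and small positive constants which may change from line to line. These constants, and those in the $O$-terms, depend only on $\be,\rho_A,\rho_B,\la$ and never on the network.

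\subsection{An estimate along current lines}\label{ss2.2}
The next lemma plays the role of the one-block estimate \cite{GPV}. The blocks are pieces of paths which follow the electrical current.

\begin{Lemma}\label{le2.4}
Let $D_e\geq0$ and $0\leq b_e\leq K_0$. Suppose that for every $n\geq 1$ and every self-avoiding path with vertices in $V$ and consecutive edges $e_1,\dots,e_n$ we have
\begin{equation}\label{2.4}
b_{e_1}\leq K_0\Big(\frac1n+\sum_{i=1}^n\sqrt{D_{e_i}}\Big).
\end{equation}
Then there is $K_1$, depending only on $K_0$, such that for $0<\ep\leq1$
\begin{equation*}
\sum_ec_er_e^2b_e\leq\ep\sum_ec_eD_e+K_1\,\cC\,(\de/\ep)^{1/3}.
\end{equation*}
\end{Lemma}
\begin{proof}
We may assume that $\de<\ep$. Start at $A$ and move along edges on which $v$ increases, choosing each with probability proportional to $c_e|r_e|$. By Kirchhoff's law this produces a self-avoiding path from $A$ to $B$ which contains $e$ with probability $c_e|r_e|/\cC$, see \cite[Chapter 3]{LP}. Let $r_i,b_i,D_i$ be the values of $|r_e|,b_e,D_e$ on its $i$-th edge. Then $\sum r_i=1$, and the random variables
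\begin{equation*}
X=\sum_ir_ib_i,\qquad X_1=\sum_ir_i^2,\qquad X_2=\sum_iD_i/r_i
\end{equation*}
satisfy $\cC\,\EE X=\sum c_er_e^2b_e$, $\EE X_1=\de$ and $\cC\,\EE X_2\leq\sum c_eD_e$.

Fix $n$. We can apply \eqref{2.4} to the $n$ edges starting with the $i$-th one for all but at most $n+1$ indices $i$. The sum of $r_i$ over the exceptional indices is at most $\sqrt{(n+1)X_1}$. For each $l$, the Cauchy--Schwarz inequality and $r_{i+l}\leq1$ give $\sum_ir_i\sqrt{D_{i+l}}\leq\sqrt{X_1X_2}$. Hence
\begin{align*}
X&\leq K_0\Big(\frac1n+\sqrt{(n+1)X_1}+n\sqrt{X_1X_2}\Big)\\
&\leq\ep X_2+K_0\Big(\frac1n+\sqrt{(n+1)X_1}\Big)+\frac{K_0^2n^2X_1}{4\ep}.
\end{align*}
It remains to take expectations and to choose $n=\lceil(\ep/\de)^{1/3}\rceil$.
\end{proof}

\section{Duality}\label{se3}
In this section and the next one $\be>0$ and $\la$ is admissible. We denote by $Y$ a random variable with the $\mathrm{Beta}(\be,\be)$ law and by $\E$ the expectation over $Y$.

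\subsection{The action on the generating variables}\label{ss3.1}
For $s>-1$ let
\begin{equation*}
\Phi(s)=\E(1+sY)^{-\be}={}_2F_1(\be,\be;2\be;-s).
\end{equation*}
This function is smooth and convex, with $\Phi(0)=1$ and $\Phi'(0)=-\be/2$.

\begin{Lemma}\label{le3.1}
For every $2\times2$ matrix $(p_{ij})_{i,j\in\{0,1\}}$ with positive entries we have
\begin{equation}\label{3.1}
\E\prod_{i=0}^1\big((1-Y)p_{i0}+Yp_{i1}\big)^{-\be}
=(p_{00}p_{11})^{-\be}\,\Phi\Big(\frac{p_{01}p_{10}}{p_{00}p_{11}}-1\Big).
\end{equation}
In particular, the left-hand side is invariant under transposition, and for $p,p'>0$
\begin{equation}\label{3.2}
\E\big((1-Y)p+Yp'\big)^{-2\be}=(pp')^{-\be}.
\end{equation}
\end{Lemma}
\begin{proof}
In the variable $s=Y/(1-Y)$ the left-hand side of \eqref{3.1} is
\begin{equation*}
\frac{\Gamma(2\be)}{\Gamma(\be)^2}\int_0^\infty s^{\be-1}(p_{00}+p_{01}s)^{-\be}(p_{10}+p_{11}s)^{-\be}\,ds.
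\end{equation*}
Replacing $s$ by $sp_{10}/p_{11}$ and returning to $Y$ gives \eqref{3.1}. Equal rows give \eqref{3.2}.
\end{proof}

Let $\vartheta=(1-Y)\theta+Y\theta'$. By \eqref{2.2} and \eqref{3.2}, the sum $n+n'$ has the same law under $\nu_\theta\otimes\nu_{\theta'}$ and under $\E(\nu_\vartheta\otimes\nu_\vartheta)$. Under the second measure, the conditional law given the sum is the one in Definition~\ref{de2.2}(ii). Therefore step (ii) acts by
\begin{equation}\label{3.3}
\nu_\theta\otimes\nu_{\theta'}\longmapsto\E(\nu_\vartheta\otimes\nu_\vartheta).
\end{equation}
This is the hidden temperature dynamics of \cite{DFG,GRT}.

Next we include the weight $e^{\la Q_T}$. Put $\kappa=\ell(e^{-\la},\theta_B)$ and $\tilde\theta=e^{-\la}\theta_B/\kappa$. Then $1+|\tilde\theta|=(1+|\theta_B|)/\kappa$, and so
\begin{equation}\label{3.4}
e^{-\la n}\nu_{\theta_B}(n)=\kappa^{-\be}\nu_{\tilde\theta}(n),\qquad \ell(e^\la,\tilde\theta)=1/\kappa .
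\end{equation}
In an update at $B$ we use \eqref{3.4} for the incoming occupation of $B$, then \eqref{3.3}, and then \eqref{2.2} to sum over its outgoing occupation. We find that $B$ acts as a site with parameter $\tilde\theta$, and that the update carries the weight $(\ell(e^\la,\vartheta)/\ell(e^\la,\tilde\theta))^{-\be}$.

All parameters thus stay on the segment from $\theta_A$ to $\tilde\theta$, on which $\ell(e^\la,\cdot)$ is positive. Parametrize this segment affinely by $t\in I=[t_A,t_B]$, where $t_B=1-t_A$ and $t_A>0$ is so small that $\ell(e^\la,\cdot)$, as an affine function of $t$, is positive on $[0,1]$. This function is then a positive multiple of $k(z_B,t)$ for some $z_B>0$, where
\begin{equation*}
k(z,t)=1-t+tz.
\end{equation*}
Set $z_A=1$. By \eqref{2.3} and \eqref{3.4},
\begin{equation}\label{3.5}
\frac{k(z_A,t_B)\,k(z_B,t_A)}{k(z_A,t_A)\,k(z_B,t_B)}=1+\om.
\end{equation}

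From now on, vectors $t\in I^V$ and $z\in(0,\infty)^V$ are extended to the reservoirs by these fixed values. For $e=(x,y)$ put
\begin{equation*}
\tau=(1-Y)t_x+Yt_y,\qquad\zeta=(1-Y)z_x+Yz_y,
\end{equation*}
and let $t^e$ be obtained from $t$ by replacing the coordinates in $e\cap V$ by $\tau$. Define a bounded operator on $C(I^V)$ by
\begin{equation*}
\cM f(t)=\sum_e2c_e\bigg(\E\Big[f(t^e)\prod_{i\in e\setminus V}\Big(\frac{k(z_i,\tau)}{k(z_i,t_i)}\Big)^{-\be}\Big]-f(t)\bigg).
\end{equation*}
Conditioning on the sequence of updated edges, the computation above gives
\begin{equation}\label{3.6}
\EE\,e^{\la Q_T}=(e^{T\cM}1)(t_A,\dots,t_A).
\end{equation}

Consider the products $f_z(t)=\prod_{x\in V}k(z_x,t_x)^{-\be}$, and set
\begin{gather}
w_e=\prod_{i\in e}\Big(\frac{k(z_i,\tau)}{k(z_i,t_i)}\Big)^{-\be},\qquad
\tilde w_e=\prod_{i\in e}\Big(\frac{k(\zeta,t_i)}{k(z_i,t_i)}\Big)^{-\be},\nonumber\\
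\om_e=\frac{k(z_x,t_y)k(z_y,t_x)}{k(z_x,t_x)k(z_y,t_y)}-1=-\frac{\nabla z\,\nabla t}{k(z_x,t_x)k(z_y,t_y)}.\label{3.7}
\end{gather}
Then $\cM f_z=f_z\sum_e2c_e(\E w_e-1)$. Since $k$ is affine in each argument, Lemma~\ref{le3.1} yields the duality
\begin{equation}\label{3.8}
\E w_e=\Phi(\om_e)=\E\tilde w_e .
\end{equation}
In other words, averaging the variables $t$ over an edge has the same effect on $f_z(t)$ as averaging the variables $z$.

\begin{Proposition}\label{pr3.2}
The limit \eqref{1.1} exists, and there is a probability measure $\pi$ on $I^V$ such that $\pi(\cM f)=\mu\,\pi(f)$ for all $f\in C(I^V)$.
\end{Proposition}
\begin{proof}
The operator $P=\cM+2\sum_ec_e$ is positive and $P1>0$. The Schauder--Tychonoff theorem, applied to $\pi\mapsto\pi P/\pi(P1)$, gives a probability measure $\pi$ and a number $\mu_0$ with $\pi\cM=\mu_0\pi$. Consider the positive mixtures of the functions $f_z$ for which all $z_x$ lie between $z_A$ and $z_B$. This cone contains $1$, and it is preserved by $P$ because of \eqref{3.8}. The ratio $\max f/\min f$ is bounded on the cone, by a number depending on the network. Expanding $e^{TP}$, we see that the same bound holds for $e^{T\cM}1$ for all $T$. Since $\pi(e^{T\cM}1)=e^{T\mu_0}$, equation \eqref{3.6} shows that the limit \eqref{1.1} equals $\mu_0$.
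\end{proof}

\subsection{The optimal profile}\label{ss3.2}
We write $F=F(\om)=\phi^2$, where $\cosh\phi=\sqrt{1+\om}$ and $\phi\in[0,\infty)\cup i(0,\pi/2)$.

\begin{Lemma}\label{le3.3}
There are smooth functions $q=(q_0,q_1):[0,1]\to(0,\infty)^2$ and $a:[0,1]\to(0,1)$ and a constant $j$ such that, with $\psi=\log(q_1/q_0)$, the following hold:
\begin{itemize}
\item[(i)] $q''=Fq$;
\item[(ii)] for $R\in\{A,B\}$ we have $\psi(v_R)=\log z_R$, $q'(v_R)\cdot(1-t_R,t_R)=0$ and $a(v_R)=t_Rz_R/k(z_R,t_R)$;
\item[(iii)] $a(1-a)\xi^2-a'\xi\geq F-j(\xi-\psi')$ on $[0,1]$ for every $\xi\in\Rset$.
\end{itemize}
\end{Lemma}
\begin{proof}
By \eqref{3.5} we can choose positive multiples $p_R$ of $(1-t_R,t_R)$ and $q_R$ of $(1,z_R)$ such that
\begin{equation*}
q_A\cdot p_A=q_B\cdot p_B=1,\qquad q_A\cdot p_B=q_B\cdot p_A=\cosh\phi.
\end{equation*}
The function $S(s)=\sinh(\phi s)/\phi$, read as $s$ when $\phi=0$, is positive on $(0,1]$. Put $q(s)=(S(1-s)q_A+S(s)q_B)/S(1)$ and define $p(s)=(p_0(s),p_1(s))$ in the same way. Then
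\begin{equation*}
q(s)\cdot p(s')=\cosh\phi(s-s'),
\end{equation*}
because both sides solve $f''=Ff$ in each variable and agree on $\{0,1\}^2$. Hence $q\cdot p=1$, $q'\cdot p=q\cdot p'=0$ and $q'\cdot p'=-F$. With $a=q_1p_1=1-q_0p_0$ we obtain (i) and (ii).

The relation $q'\cdot p=0$ gives $q_1'=(1-a)\psi'q_1$ and $q_0'=-a\psi'q_0$. The Wronskian $j=q_1p_1'-q_1'p_1$ is constant, and
\begin{equation*}
a'=j+2a(1-a)\psi',\qquad -F=\psi'q_1p_1'=j\psi'+a(1-a)\psi'^2 .
\end{equation*}
The difference between the two sides of (iii) is therefore $a(1-a)(\xi-\psi')^2$.
\end{proof}

\section{The KMP process}\label{se4}
We write $u_x=\log z_x$, $a_x=a(v_x)$ and $\psi_x=\psi(v_x)$, and we drop the index of $r_e$ when the edge is clear. Let
\begin{equation*}
U=\max|\psi|+\max\Big|\log\frac a{1-a}\Big|+\max_{t\in I}\Big|\log\frac t{1-t}\Big|.
\end{equation*}
To gain control of $\nabla t$ we perturb $f_z$ by a convex function. Put $t_x^*=t_A+(t_B-t_A)v_x$ and
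\begin{equation*}
g_x(s)=\cosh\big((2e^U+1)(s-t_x^*)\big),\qquad f_{z,\ep}(t)=f_z(t)\exp\Big(\ep\sum_{x\in V}g_x(t_x)\Big).
\end{equation*}
Denote by $\av{\cdot}$ the expectation for the probability measure proportional to $f_{z,\ep}\,d\pi$, and let
\begin{equation*}
G_e=2\av{\Phi(\om_e)-1}.
\end{equation*}

\begin{Lemma}\label{le4.1}
There is $\ep_0>0$, independent of the network, such that if $0<|\ep|\leq\ep_0$ and $|u_x|\leq U$ for all $x$, then
\begin{equation}\label{4.1}
\frac1\ep\Big(\mu-\sum_ec_eG_e\Big)\leq\sum_ec_e\Big(-\gamma\av{(\nabla t)^2}+K(\nabla u)^2+Kr^2\Big).
\end{equation}
\end{Lemma}
\begin{proof}
Let $\Delta_e=\sum_{i\in e\cap V}(g_i(\tau)-g_i(t_i))$, so that $\Delta_e=O(|\nabla t|)$. Proposition~\ref{pr3.2} with $f=f_{z,\ep}$ and \eqref{3.8} give
\begin{equation*}
\mu=\sum_e2c_e\av{\E(w_ee^{\ep\Delta_e})-1}
=\sum_ec_e\Big(G_e+2\ep\av{\E(w_e\Delta_e)}+O\big(\ep^2\av{(\nabla t)^2}\big)\Big).
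\end{equation*}
It is therefore enough to prove that
\begin{equation}\label{4.2}
\E(w_e\Delta_e)\leq-\gamma(\nabla t)^2+K|\nabla t|\,(|\nabla u|+|r|).
\end{equation}
Orient $e=(x,y)$ so that $y\in V$. Replacing $z_y$ by $z_x$ and $g_y$ by $g_x$ changes the left-hand side by $O(|\nabla t|(|\nabla u|+|r|))$. After this replacement $\E w_e=1$ by \eqref{3.2}, and $w_e\geq\gamma$.

If $x$ is a reservoir, then $t_x=t_x^*$ and $\Delta_e=g_x(\tau)-g_x(t_y)\leq-\gamma(1-Y^2)(\nabla t)^2$, which gives \eqref{4.2}.

If $x\in V$, put $m(s)=s/k(z_x,s)$. Differentiating $\E w_e=1$ with respect to $z_x$ we obtain
\begin{equation}\label{4.3}
2\E(w_em(\tau))=m(t_x)+m(t_y).
\end{equation}
We have $m'=k(z_x,\cdot)^{-2}$ and $|m''/m'|\leq2e^U$. Hence $g_x$, as a function of $m$, has second derivative $(g_x''-g_x'm''/m')/m'^2\geq\gamma$. At $m(\tau)$ it thus lies at least $\gamma Y(1-Y)(\nabla t)^2$ below its chord between $m(t_x)$ and $m(t_y)$. By \eqref{4.3} the mean of the chord with weight $w_e$ is $(g_x(t_x)+g_x(t_y))/2$, and \eqref{4.2} follows.
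\end{proof}

\begin{Theorem}\label{th4.2}
For $\be>0$, admissible $\la$ and every network we have
\begin{equation}\label{4.4}
-K\de^{1/2}\leq\frac\mu\cC+\be F(\om)\leq K\de^{1/4}.
\end{equation}
\end{Theorem}

\begin{proof}[Proof of the lower bound]
Take $u_x=\psi_x$ and put
\begin{equation*}
P_x=\frac{q'(v_x)\cdot(1-t_x,t_x)}{q(v_x)\cdot(1-t_x,t_x)}.
\end{equation*}
By Lemma~\ref{le3.3}(ii), $P_A=P_B=0$. The ratio in \eqref{3.7} is unchanged if $k(z_i,s)$ is replaced by $q(v_i)\cdot(1-s,s)$. Using Lemma~\ref{le3.3}(i) and the function $S$ from its proof, we get
\begin{align*}
\om_e&=\big(\cosh\phi r+P_xS(r)\big)\big(\cosh\phi r-P_yS(r)\big)-1\\
&=Fr^2-r\nabla P-r^2P_xP_y+O(|r|^3).
\end{align*}
Now $\sum c_er\nabla P=0$ by \eqref{2.1}, and $-P_xP_y\leq(\nabla P)^2/4\leq K(|r|+|\nabla t|)$. The convexity of $\Phi$ gives $G_e\geq-\be\av{\om_e}$. Applying Lemma~\ref{le4.1} with $-\ep$ in place of $\ep$, where $0<\ep\leq\ep_0$, we find
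\begin{align*}
\mu&\geq-\be F\cC-K(\de+\ep)\cC+\sum_ec_e\av{\gamma\ep(\nabla t)^2-Kr^2|\nabla t|}\\
&\geq-\be F\cC-K(\de+\ep+\de/\ep)\,\cC .
\end{align*}
The choice $\ep=\ep_0\de^{1/2}$ completes the proof.
\end{proof}

\begin{proof}[Proof of the upper bound]
Fix a small $\ep>0$. This time $u$ will depend on $\pi$. We choose it to maximize
\begin{equation*}
\Xi(u)=\log\pi(f_{z,\ep})+\be\sum_{x\in V}a_xu_x,\qquad u\in\Rset^V .
\end{equation*}
A maximum exists, since $0<a_x<1$ and $I\subset(0,1)$ imply that $\Xi\to-\infty$ at infinity. Put $\ah_x=t_xz_x/k(z_x,t_x)$. Then $\partial_{u_x}\log f_{z,\ep}=-\be\ah_x$ and $\partial_{u_x}\ah_x=\ah_x(1-\ah_x)\leq1/4$. The gradient of $\Xi$ vanishes and its Hessian is nonpositive, so
\begin{equation}\label{4.5}
\av{\ah_x}=a_x,\qquad\Var\Big(\sum_{x\in V'}\ah_x\Big)\leq\frac{\#V'}{4\be}\quad\text{for all }V'\subset V.
\end{equation}
At the reservoirs $\ah_R=a_R$ by Lemma~\ref{le3.3}(ii). Since $\ah_x/(1-\ah_x)=z_xt_x/(1-t_x)$, the first relation in \eqref{4.5} forces $|u_x|\leq U$. Thus Lemma~\ref{le4.1} applies. With $D_e=\av{(\nabla t)^2}+(\nabla u)^2$ it gives
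\begin{equation}\label{4.6}
\mu\leq\sum_ec_e\big(G_e+K\ep(\nabla u)^2\big)+K\ep\,\cC-\gamma\ep\sum_ec_eD_e .
\end{equation}
We now estimate $G_e$ in two ways.

The first estimate uses the action on $z$ in \eqref{3.8}. For fixed $Y$, compare $\Xi(u)$ with the value of $\Xi$ at the point where $z_i$ is replaced by $\zeta$ for $i\in e\cap V$. Maximality gives
\begin{equation*}
\Big\langle\prod_{i\in e\cap V}\Big(\frac{k(\zeta,t_i)}{k(z_i,t_i)}\Big)^{-\be}\Big\rangle\leq\prod_{i\in e\cap V}(\zeta/z_i)^{-\be a_i}.
\end{equation*}
For a reservoir $i$ we have $k(\zeta,t_i)/k(z_i,t_i)=1-a_i+a_i\zeta/z_i\geq(\zeta/z_i)^{a_i}$. Hence on every edge
\begin{equation*}
\av{\Phi(\om_e)}=\E\av{\tilde w_e}\leq\E\prod_{i\in e}(\zeta/z_i)^{-\be a_i}
\leq e^{K|r\nabla u|}\,\E\Big(\frac{\zeta^2}{z_xz_y}\Big)^{-\be a_x}.
\end{equation*}
The numbers $a_x$ lie in a fixed compact subset of $(0,1)$, so strict concavity yields
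\begin{equation*}
\zeta^{a_x}\geq\big((1-Y)z_x^{a_x}+Yz_y^{a_x}\big)\big(1+\gamma Y(1-Y)(\nabla u)^2\big).
\end{equation*}
By \eqref{3.2} the last expectation is at most $1-\gamma(\nabla u)^2$. Consequently
\begin{equation}\label{4.7}
G_e\leq-\gamma(\nabla u)^2+Kr^2 .
\end{equation}
Since $\nabla\psi=O(|r|)$, there is a constant $M$ such that, for all $\ep$ below a fixed positive constant,
\begin{equation}\label{4.8}
G_e+K\ep(\nabla u)^2\leq-\be Fr^2+\be jr\,\nabla(u-\psi)\qquad\text{if }|\nabla u|\geq M|r|.
\end{equation}

The second estimate concerns the edges with $|\nabla u|<M|r|$. By \eqref{3.7} and Taylor's formula,
\begin{equation*}
G_e=-\be\av{\om_e}+O\big(r^2\av{(\nabla t)^2}\big).
\end{equation*}
We also have $1+\om_e=(1+\ah_x(e^{\nabla u}-1))(1+\ah_y(e^{-\nabla u}-1))$. Expanding and using \eqref{4.5}, we obtain
\begin{equation*}
\av{\om_e}=-a'(v_x)\,r\nabla u+\big(a_x(1-a_x)-\Cov(\ah_x,\ah_y)\big)(\nabla u)^2+O(|r|^3).
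\end{equation*}
For every edge put $b_e=|\Cov(\ah_x,\ah_y)|+\av{(\nabla t)^2}$. Lemma~\ref{le3.3}(iii) with $\xi=\nabla u/r$ now shows that
\begin{equation}\label{4.9}
G_e+K\ep(\nabla u)^2\leq-\be Fr^2+\be jr\,\nabla(u-\psi)+K'r^2(\ep+|r|+b_e)
\end{equation}
for a constant $K'$. By \eqref{4.8} this inequality holds on all edges. The function $u-\psi$ vanishes at the reservoirs, so \eqref{2.1}, \eqref{4.6} and \eqref{4.9} give
\begin{equation}\label{4.10}
\mu\leq-\be F\cC+K(\ep+\de)\cC+K\sum_ec_er_e^2b_e-\gamma\ep\sum_ec_eD_e .
\end{equation}

It remains to check \eqref{2.4}. Let $x_0,\dots,x_n$ be a self-avoiding path in $V$, and let $\Sigma$ be the sum of $\sqrt{D_e}$ along it. Since $|\nabla\ah|\leq K(|\nabla t|+|\nabla u|)$, each $\ah_{x_i}$ is within $K\Sigma$ in $L^2$ of the average of $\ah_{x_0},\dots,\ah_{x_n}$. By \eqref{4.5} this average has variance at most $1/(4\be n)$. Hence
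\begin{equation*}
\Var\ah_{x_i}\leq\min\{1,\,K/n+K\Sigma^2\}\leq K(1/n+\Sigma).
\end{equation*}
Together with $\av{(\nabla t)^2}\leq\sqrt{D_e}$, this proves \eqref{2.4}. By Lemma~\ref{le2.4}, applied with a small constant multiple of $\ep$, the last two terms of \eqref{4.10} add up to at most $K\cC(\de/\ep)^{1/3}$. We conclude by taking $\ep$ equal to a small constant times $\de^{1/4}$.
\end{proof}

In the KMP process with continuous energies, $d=1$, $\nu_\theta$ is the gamma law with shape $\be$ and scale (temperature) $\theta$, and step (ii) of Definition~\ref{de2.2} splits the total energy in the proportions $Y$ and $1-Y$. For $\be=1$ this is the model of \cite{KMP} with the boundary rule used in \cite{DFG}.

\begin{Corollary}\label{co4.3}
For the KMP process with continuous energies and $-1/\theta_B<\la<1/\theta_A$, the limit \eqref{1.1} exists and satisfies \eqref{4.4} with $1+\om=(1-\la\theta_A)(1+\la\theta_B)$.
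\end{Corollary}
\begin{proof}
Equation \eqref{2.2} holds with an integral in place of the sum and with $\ell(e^s,\theta)=1-s\theta$. This is affine in $\theta$, so \eqref{3.3} follows as before. Equation \eqref{3.4} holds with $\kappa=1+\la\theta_B$ and $\tilde\theta=\theta_B/\kappa$. We thus obtain \eqref{3.5} and \eqref{3.6}, and nothing else about the model was used afterwards.
\end{proof}

\section{The exclusion process}\label{se5}
Now let $\be=-1$. The pairing \eqref{2.2} is then the form $\ell$ itself, and the generating functions are polynomials. The dependence on the single parameter $\om$ was found in \cite{DDR}, and it was used in \cite{ILW,LIW} to pass to equilibrium at density $1/2$. The application of stable polynomials to exclusion currents is due to Liggett \cite{L}.

A polynomial is called \emph{stable} if it does not vanish when all its variables lie in the open upper half-plane. Identifying variables, or giving them real values, produces a stable polynomial or zero. We use the following theorem of Borcea, Br\"and\'en and Liggett \cite{BBL}: if $f$ is stable and has degree at most one in each variable, and $\tilde f$ is obtained from $f$ by exchanging two variables, then $(1-p)f+p\tilde f$ is stable for $0\leq p\leq1$.

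\begin{Theorem}\label{th5.1}
For every network there is a unique probability measure $m$ on $[0,1]$ such that, for all $d,\rho_A,\rho_B,\la$, the limit \eqref{1.1} exists and equals
\begin{equation}\label{5.1}
\mu(\om)=\cC\int_{[0,1]}\frac{\log(1+p\om)}{p}\,m(dp).
\end{equation}
The integrand is understood to be $\om$ at $p=0$.
\end{Theorem}
\begin{proof}
Regard the content of each site as a token which is moved by the exchanges. Let $N_T$ be the number of tokens absorbed by $B$ up to time $T$ which were not emitted by $B$. Every exchange at $B$ absorbs one token and emits one, so $N_T$ is also the number of tokens emitted by $B$ and not reabsorbed by it. Given the exchanges, the contents of these tokens are independent, with laws $\nu_{\theta_A}$ and $\nu_{\theta_B}$ respectively. By \eqref{2.2} and \eqref{2.3},
\begin{equation}\label{5.2}
\EE\,e^{\la Q_T}=\EE(1+\om)^{N_T}.
\end{equation}
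Every $\om>-1$ arises from some $\la$ with $d=1$ and $\rho_A,\rho_B\in(0,1)$. The chain is then finite and irreducible, and the limit \eqref{1.1} exists by the Perron--Frobenius theorem. By \eqref{5.2} it exists in general and depends only on $\om$.

Take now $d=1$, $\rho_A=1$ and $\rho_B=0$, so that $Q_T=N_T$. By \eqref{2.1}, the process $Q_T+\sum_{x\in V}v_x\eta_x(T)$ has drift $\cC$, and therefore $\EE N_T/T\to\cC$. Approximate the evolution up to time $T$ by $n$ rounds, in each of which we go through the edges in a fixed order and perform the exchange on $e$ with probability $c_eT/n$. Each attempted exchange with a reservoir uses a new auxiliary site, occupied for $A$ and empty for $B$. The generating polynomial of all the occupations is initially a monomial, so it remains stable. Set the variables of the auxiliary sites of $B$ equal to $1+\om$ and all others equal to $1$. We obtain a probability generating function in $1+\om$ with only real zeros, that is, a product $\prod_i(1+p_i\om)$ with $0<p_i\leq1$.

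By the Lie product formula these polynomials converge locally uniformly to $\EE(1+\om)^{N_T}$ as $n\to\infty$. In particular, the masses of the measures $\sum_ip_i\de_{p_i}$, where $\de_p$ is the unit mass at $p$, converge to $\EE N_T$. A weak limit point $m_T$ of these measures satisfies
\begin{equation*}
\log\EE(1+\om)^{N_T}=\int\frac{\log(1+p\om)}p\,m_T(dp),\qquad\om>-1.
\end{equation*}
Any limit point $m$ of $m_T/(\cC T)$ as $T\to\infty$ gives \eqref{5.1}. It is unique, because the Taylor coefficients of $\mu(\om)$ determine its moments.
\end{proof}

The \emph{Fano factor} $\mathcal F$ is the ratio of the second and first derivatives of $\mu$ with respect to $\la$ at $\la=0$, for $d=1$, $\rho_A=1$ and $\rho_B=0$. In this case $\om=e^\la-1$, and \eqref{5.1} gives $\mathcal F=1-\int p\,m(dp)$.

\begin{Theorem}\label{th5.2}
For every network and every $\om>0$ we have
\begin{equation}\label{5.3}
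0\leq\frac{\mu(\om)}\cC-F(\om)\leq K\de^{1/3},
\end{equation}
where $K$ depends only on $\om$. Moreover,
\begin{equation}\label{5.4}
\mathcal F\geq\frac13+\frac23\,\de^2 .
\end{equation}
\end{Theorem}
\begin{proof}
Write $\om=\sinh^2\phi$ with $\phi>0$, and take $d=1$, $\rho_A=\rho_B=1/2$, $\la=2\phi$. Put $\eta_A=\eta_B=1/2$ and $\sigma_x=2\eta_x-1$. For a function $f$ on $\{0,1\}^V$, let $f^e$ be its composition with the exchange along $e$ if $e\subset V$, and with the flip of the endpoint in $V$ otherwise. The current $Q_T$ differs by a bounded amount from the sum of the increments of $v$ over all particle jumps. Hence $\mu$ is the Perron eigenvalue of
\begin{equation*}
Lf=\sum_{e=(x,y)}c_e\Big(\eta_x(1-\eta_y)(e^{2\phi r}f^e-f)+\eta_y(1-\eta_x)(e^{-2\phi r}f^e-f)\Big).
\end{equation*}
Let $\E_0$ be the expectation for the uniform measure, and let $f>0$ be the Perron eigenvector with $\E_0f^2=1$. The map defining $f^e$ preserves the uniform measure and interchanges $\eta_x(1-\eta_y)$ and $\eta_y(1-\eta_x)$, both of which have mean $1/4$.

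For the lower bounds put $g_x=\E_0(\sigma_x\log f)$, so that $g_A=g_B=0$. Then
\begin{equation*}
\E_0\big(\eta_x(1-\eta_y)\log(f^e/f)\big)=\E_0\big((\eta_y-\eta_x)\log f\big)=\tfrac12\nabla g,
\end{equation*}
and similarly with $x$ and $y$ exchanged. Applying Jensen's inequality to each term of $\mu=\E_0(Lf/f)$, and then $\sinh^2s\geq s^2+s^4/3$ and \eqref{2.1}, we obtain
\begin{equation*}
\mu\geq\sum_ec_e\sinh^2(\phi r+\nabla g)\geq\phi^2\cC+\sum_ec_e\Big((\nabla g)^2+\tfrac13(\phi r+\nabla g)^4\Big).
\end{equation*}
This proves the first inequality in \eqref{5.3}. By convexity, $\xi^2+\frac13(s+\xi)^4\geq\xi^2+\frac13s^4+\frac43s^3\xi\geq\frac13s^4-\frac49s^6$. The Cauchy--Schwarz inequality gives $\sum c_er_e^4\geq\cC\de^2$. Hence
\begin{equation*}
\mu/\cC\geq\phi^2+\tfrac13\de^2\phi^4-\tfrac49\phi^6 .
\end{equation*}
On the other hand, $\mu/\cC=\phi^2+\frac12(\mathcal F-\frac13)\phi^4+O(\phi^6)$ as $\phi\to0$ by \eqref{5.1}. Comparing the two we get \eqref{5.4}.

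For the upper bound let $\av{\cdot}$ be the expectation with density $f^2$, and put
\begin{equation*}
D_e=\tfrac14\E_0\big((1-\sigma_x\sigma_y)(f^e-f)^2\big),\qquad b_e=\max\{0,-\av{\sigma_x\sigma_y}\}.
\end{equation*}
From $\mu=\E_0(fLf)$ we find
\begin{equation}\label{5.5}
\begin{split}
\mu&=\sum_ec_e\Big(\sinh^2(\phi r)\big(1-\av{\sigma_x\sigma_y}\big)-\cosh(2\phi r)D_e\Big)\\
&\leq\phi^2\cC+K\de\,\cC+K\sum_ec_er_e^2b_e-\sum_ec_eD_e .
\end{split}
\end{equation}
If $e\subset V$, then $D_e=\frac12\E_0(f^e-f)^2$. Thus for every function $H$ with $|H|\leq1$,
\begin{equation*}
|\av{H^e}-\av{H}|\leq\E_0|(f^e)^2-f^2|\leq2\sqrt{2D_e}.
\end{equation*}
Let $x_0,\dots,x_n$ be a self-avoiding path in $V$. Since $\av{(\sum_i\sigma_{x_i})^2}\geq0$, there are $i<l$ with $\av{\sigma_{x_i}\sigma_{x_l}}\geq-1/n$. We can turn $\sigma_{x_i}\sigma_{x_l}$ into $\sigma_{x_0}\sigma_{x_1}$ by exchanges along the path, using each edge at most twice. This proves \eqref{2.4} with $K_0=6$. The second inequality in \eqref{5.3} now follows from \eqref{5.5} and Lemma~\ref{le2.4} with a constant $\ep$.
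\end{proof}

\begin{Corollary}\label{co5.3}
For the exclusion process on a sequence of networks, the following conditions are equivalent:
\begin{itemize}
\item[(i)] $\de\to0$;
\item[(ii)] $\mu(\om)/\cC\to F(\om)$ for every $\om>-1$;
\item[(iii)] $m$ converges weakly to the measure $dp/(2\sqrt{1-p})$ on $[0,1]$;
\item[(iv)] $\mathcal F\to1/3$.
\end{itemize}
If they hold, all derivatives of $\mu/\cC$ with respect to $\la$ converge as well.
\end{Corollary}
\begin{proof}
For $\om>0$ the substitution $p=1-s^2$ gives
\begin{equation*}
\int_0^1\frac{dp}{2\sqrt{1-p}\,(1+p\om)}=\frac{\arcsinh\sqrt\om}{\sqrt{\om(1+\om)}}=F'(\om).
\end{equation*}
By analyticity, the measure in (iii) represents $F$ in the sense of \eqref{5.1} on all of $(-1,\infty)$. The values of such an integral for $\om>0$ determine the measure. By weak compactness, (iii) therefore follows from the convergence in (ii) for $\om>0$ alone. Thus (ii) implies (iii), and so does (i) because of \eqref{5.3}. Conversely, (iii) implies that the integrals in \eqref{5.1} converge locally uniformly on $\Cset\setminus(-\infty,-1]$. This gives (ii), (iv) and the last assertion. Finally, (iv) implies (i) by \eqref{5.4}.
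\end{proof}

\begin{Remark}\label{re5.4}
After division by $p$, the measure in (iii) is Dorokhov's density of transmission eigenvalues in a disordered conductor \cite{D}. The necessity of $\de\to0$ and the convergence of all derivatives are proved here only for $\be=-1$.
\end{Remark}

\section{Examples}\label{se6}
We end with some networks for which $\de$ is easy to estimate.

\subsection{}\label{ss6.1}
Take the box $\{1,\dots,N\}^D$ with unit conductances, and join every site of one face to $A$ and every site of the opposite face to $B$. Then $v$ is linear, $\cC=N^{D-1}/(N+1)$ and $\de=1/(N+1)$. Theorem~\ref{th2.3} and Corollary~\ref{co4.3} give
\begin{equation*}
N^{2-D}\mu\longrightarrow-\be F(\om).
\end{equation*}
For $D=1$ and $\be=-1$ this is the formula conjectured in \cite{DDR}. For $\be=1$ it shows that the additivity principle gives the correct value for the open KMP process, in every dimension and for every admissible $\la$.

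\subsection{}\label{ss6.2}
The current $c_e|r_e|$ through an edge cannot exceed the total current $\cC$, so that
\begin{equation*}
\de\leq\max_e|r_e|\leq\cC/\min_ec_e .
\end{equation*}
Hence Theorem~\ref{th2.3} applies to every sequence of networks whose conductances are bounded below and whose effective resistance tends to infinity. This includes chains with arbitrary fixed boundary conductances, and the Sierpi\'nski gasket graphs with contacts at two corners.

\subsection{}\label{ss6.3}
Take again $\{1,\dots,N\}^D$, but attach $A$ and $B$ to two opposite corners by single edges of unit conductance. The effective resistance is of order $\log N$ for $D=2$ and is bounded for $D\geq3$, see \cite[Chapter 2]{LP}. For squares the universal formula therefore holds by Section~\ref{ss6.2}. For $D\geq3$ a contact edge has $|r_e|=\cC$, so $\de\geq\cC^2$ stays away from zero. By \eqref{5.4}, the Fano factor of the exclusion process then stays away from $1/3$. Thus, with point contacts, a discrepancy on cubes such as the one reported in \cite{ABDS} persists as $N\to\infty$.

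\begin{thebibliography}{xx}

\bibitem{ABDS} E.~Akkermans, T.~Bodineau, B.~Derrida and O.~Shpielberg, {\em Universal current fluctuations in the symmetric exclusion process and other diffusive systems}, EPL 103 (2013), 20001.

\bibitem{BDGJL} L.~Bertini, A.~De Sole, D.~Gabrielli, G.~Jona-Lasinio and C.~Landim, {\em Non equilibrium current fluctuations in stochastic lattice gases}, J. Stat. Phys. 123 (2006), 237--276.

\bibitem{BGL} L.~Bertini, D.~Gabrielli and C.~Landim, {\em Concurrent Donsker--Varadhan and hydrodynamical large deviations}, Ann. Probab. 51 (2023), 1298--1341.

\bibitem{BD} T.~Bodineau and B.~Derrida, {\em Current fluctuations in nonequilibrium diffusive systems: an additivity principle}, Phys. Rev. Lett. 92 (2004), 180601.

\bibitem{BBL} J.~Borcea, P.~Br\"and\'en and T.~M.~Liggett, {\em Negative dependence and the geometry of polynomials}, J. Amer. Math. Soc. 22 (2009), 521--567.

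\bibitem{CFFGR} G.~Carinci, C.~Franceschini, R.~Frassek, C.~Giardin\`a and F.~Redig, {\em Large deviations and additivity principle for the open harmonic process}, arXiv:2307.14975.

\bibitem{DFG} A.~De Masi, P.~A.~Ferrari and D.~Gabrielli, {\em Hidden temperature in the KMP model}, arXiv:2310.01672.

\bibitem{DDR} B.~Derrida, B.~Dou\c{c}ot and P.-E.~Roche, {\em Current fluctuations in the one-dimensional symmetric exclusion process with open boundaries}, J. Stat. Phys. 115 (2004), 717--748.

\bibitem{D} O.~N.~Dorokhov, {\em On the coexistence of localized and extended electronic states in the metallic phase}, Solid State Commun. 51 (1984), 381--384.

\bibitem{GRT} C.~Giardin\`a, F.~Redig and B.~van Tol, {\em Intertwining and propagation of mixtures for generalized KMP models and harmonic models}, J. Stat. Phys. 192 (2025).

\bibitem{G} R.~C.~Griffiths, {\em Orthogonal polynomials on the multinomial distribution}, Austral. J. Statist. 13 (1971), 27--35.

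\bibitem{GPV} M.~Z.~Guo, G.~C.~Papanicolaou and S.~R.~S.~Varadhan, {\em Nonlinear diffusion limit for a system with nearest neighbor interactions}, Comm. Math. Phys. 118 (1988), 31--59.

\bibitem{H} D.~Heydecker, {\em Pathological large deviations of the KMP process in dimension $d\geq2$}, arXiv:2605.26652.

\bibitem{HG} P.~I.~Hurtado and P.~L.~Garrido, {\em Test of the additivity principle for current fluctuations in a model of heat conduction}, Phys. Rev. Lett. 102 (2009), 250601.

\bibitem{I} P.~Iliev, {\em Meixner polynomials in several variables satisfying bispectral difference equations}, Adv. in Appl. Math. 49 (2012), 15--23.

\bibitem{ILW} A.~Imparato, V.~Lecomte and F.~van Wijland, {\em Equilibriumlike fluctuations in some boundary-driven open diffusive systems}, Phys. Rev. E 80 (2009), 011131.

\bibitem{KMP} C.~Kipnis, C.~Marchioro and E.~Presutti, {\em Heat flow in an exactly solvable model}, J. Stat. Phys. 27 (1982), 65--74.

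\bibitem{LIW} V.~Lecomte, A.~Imparato and F.~van Wijland, {\em Current fluctuations in systems with diffusive dynamics, in and out of equilibrium}, Prog. Theor. Phys. Suppl. 184 (2010), 276--289.

\bibitem{L} T.~M.~Liggett, {\em Distributional limits for the symmetric exclusion process}, Stochastic Process. Appl. 119 (2009), 1--15.

\bibitem{LP} R.~Lyons and Y.~Peres, {\em Probability on trees and networks}, Cambridge University Press, New York, 2016.

\bibitem{SA} O.~Shpielberg and E.~Akkermans, {\em Le Chatelier principle for out-of-equilibrium and boundary-driven systems: application to dynamical phase transitions}, Phys. Rev. Lett. 116 (2016), 240603.

\end{thebibliography}
\end{document}
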